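\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Bounding Mordell-Weil ranks in pro-$p$ towers of Jacobians by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellenberg showed that the Mordell-Weil ranks of the Jacobians in a pro-$p$ tower of curves are at most a constant times their dimensions. We give a short proof, with a slightly smaller constant, by two counts involving generators of finite $p$-groups. No Galois cohomology is needed. We also shorten the deduction of his bound for Fermat curves.
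\end{abstract}

\section{Introduction}

Fix a prime $p$, a number field $F$ with absolute Galois group $G_F$, and a curve $X/F$. Our curves are smooth and geometrically connected, and may be affine.

A {\em pro-$p$ tower} over $X$ is a sequence of curves and morphisms over $F$,
\[
\cdots \to X_2 \to X_1 \to X_0 = X,
\]
such that each $X_n \to X$ is finite \'etale and becomes Galois of $p$-power degree over $\bar F$. Let $J_n$ be the Jacobian of the smooth completion $\tilde X_n$ of $X_n$. Let $T$ be a finite set of places of $F$ containing those above $p$ and $\infty$. The tower has {\em good reduction away from $T$} if every $J_n$ does.\footnote{In \cite{ell} this condition is phrased in terms of models of the curves. Remark~\ref{rem:reduction} compares the two formulations.} Let $G_T(F)$ be the largest quotient of $G_F$ unramified outside $T$, and put
\[
d = \dim_{\Fp} \Hom(G_T(F),\Fp) = \dim_{\Fp} H^1(G_T(F),\Fp).
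\]

Our purpose is to give a simple proof of the following statement. With $d$ in place of $d-1$, it is the main theorem of Ellenberg's paper \cite[Theorem 3.1]{ell}.

\begin{intro}[Theorem \ref{th:main}]
Assume that the tower has good reduction away from $T$ and that $H_1(X_{\bar F},\Fp)$ is a trivial $G_F$-module. Then every subquotient $A/F$ of every $J_n$ satisfies
\[
\rank A(F) \leq 2(d-1)\dim A.
\]
\end{intro}

We also recover the theorem on Fermat curves \cite[Theorem 4.1]{ell}. Over $\Q$, the smaller constant removes its error term at regular primes.

\begin{intro}[Theorem \ref{th:fermat}, for $K=\Q$]
For $p$ odd, the Jacobian $J_n$ of the Fermat curve of degree $p^n$ satisfies
\[
\rank J_n(\Q) \leq \dim J_n + C'p^n,
\]
with $C'$ independent of $n$. If $p$ is regular, one may take $C'=0$.
\end{intro}

\subsection{Motivation and history}

Ellenberg was led to these bounds by Chabauty's method, which calls for covers of $X$ whose Jacobians have rank smaller than their dimension. His proof is the only earlier one we know, and it has four steps. A theorem on automorphisms of $p$-groups shows that $G_F$ acts on $H_1((X_n)_{\bar F},\Fp)$ through a $p$-group. This module is then filtered with trivial quotients. An induction along the filtration, using long exact sequences, bounds $H^1(G_T(F),A[p])$. Finally, descent embeds $A(F)/pA(F)$ in that cohomology group.

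We keep the first step, but carry it out in a single finite group, where the quoted theorem can be replaced by a count of a few lines. The other three steps are replaced by one explicit map. Let $B$ be the group of points $Q$ with $pQ \in A(F)$. The Galois group of $F(B)/F$ is a $p$-group, so it has $d$ generators $\sigma_1,\ldots,\sigma_d$, and $Q \mapsto (\sigma_iQ-Q)_i$ is an injection
\[
B/A(F) \hookrightarrow A[p]^d.
\]
Comparing the orders of the two sides gives the theorem.

\subsection{Acknowledgments}

The individual ingredients are classical. Proposition~\ref{pr:order} is a form of \cite[Lemma 2.2]{ell}; for covers of the line, closely related results are due to Anderson and Ihara \cite{ai} and to Rasmussen and Tamagawa \cite{rt}. The count that proves it is P.~Hall's argument for a theorem of Burnside (see \cite[\S 12.2]{hall}). The field $F(B)$ and the expression $\sigma Q - Q$ come from the usual proof of the weak Mordell-Weil theorem \cite[VIII.1]{sil}, and evaluating cocycles on generators is a familiar device, found for instance behind the Ogg--Shafarevich rank bound over function fields. The idea in \S\ref{s:fermat} of passing to a cyclotomic field and returning by means of the deck transformations is Ellenberg's.

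\section{Galois actions on fundamental groups}

For a finite or profinite group $G$, let $G^*$ be the closed subgroup generated by commutators and $p$th powers. Thus $G/G^*$ is the $\Fp$-vector space dual to $\Hom(G,\Fp)$. Both of our counts rest on Burnside's basis theorem.

\begin{lem}\label{le:gen}
A subset of a finite $p$-group $G$ whose image spans $G/G^*$ generates $G$.
\end{lem}

\begin{proof}
Otherwise it lies in a maximal subgroup. That subgroup is normal of index $p$, so it contains $G^*$ and has proper image in $G/G^*$.
\end{proof}

Fix $n$ and compatible geometric base points, and put $\pi = \pi_1(X_{\bar F})$ and $H = \pi_1((X_n)_{\bar F})$. Then
\[
\pi/\pi^* = H_1(X_{\bar F},\Fp), \qquad H/H^* = H_1((X_n)_{\bar F},\Fp).
\]
These groups are finite, and $J_n[p] = H_1((\tilde X_n)_{\bar F},\Fp)$ is a quotient of the $G_F$-module $H/H^*$.

\begin{prop}\label{pr:order}
If $\sigma \in G_F$ acts trivially on $H_1(X_{\bar F},\Fp)$, then it acts on $J_n[p]$ with $p$-power order.
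\end{prop}

\begin{proof}
Since $H$ is normal of $p$-power index in $\pi$, the quotient $P = \pi/H^*$ is a finite $p$-group. Lift $\sigma$ to $\pi_1(X_n) \subset \pi_1(X)$. Conjugation by the lift preserves $\pi$ and $H$, so it induces an automorphism $\alpha$ of $P$. By the definition of the Galois action, $\alpha$ acts as $\sigma$ both on the subgroup $H/H^*$ and on the quotient $P/P^* = \pi/\pi^*$. In particular, $\alpha$ maps each coset of $P^*$ to itself.

Now let $\langle\alpha\rangle$ act on the transversals of $P^*$, that is, on the subsets of $P$ containing exactly one element of each coset. A power of $\alpha$ that preserves a transversal fixes it pointwise, and so is the identity by Lemma~\ref{le:gen}. The action is therefore free, and the order of $\alpha$ divides the number of transversals, which is $|P^*|^{[P:P^*]}$. Hence $\sigma$ has $p$-power order on $H/H^*$, and on its quotient $J_n[p]$.
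\end{proof}

\section{Towers of curves}

\begin{thm}\label{th:main}
Let $\{X_n\}$ be a pro-$p$ tower over $X$ with good reduction away from $T$, and assume that $H_1(X_{\bar F},\Fp)$ is a trivial $G_F$-module. If the abelian variety $A/F$ is a subquotient of $J_n$, then
\[
\rank A(F) \leq 2(d-1)\dim A.
\]
\end{thm}

\begin{proof}
Put $r = \rank A(F)$ and $g = \dim A$. Both are isogeny invariants, so by Poincar\'e reducibility we may assume $A \subset J_n$. Let
\[
B = \{Q \in A(\bar F) : pQ \in A(F)\}, \qquad G = \Gal(F(B)/F).
\]
The group $B$ is an extension of $pB = A(F)$ by $B[p] = A[p]$. So $B$ is finitely generated of rank $r$, the group $G$ is finite, and
\[
|B/A(F)| = |B/pB| = p^r\,|B[p]| = p^{r+2g}.
\]

For $\tau \in G$ and $Q \in B$ we have $\tau Q - Q \in A[p]$. If $\tau$ is trivial on $A[p]$, it follows that $\tau^pQ = Q + p(\tau Q - Q) = Q$. Together with Proposition~\ref{pr:order}, this shows that $G$ is a $p$-group. It is a quotient of $G_T(F)$, because $J_n$ extends to an abelian scheme over $\OO_F[1/T]$, on which rational points extend to sections and $[p]$ is finite \'etale. Thus $\dim G/G^* \leq d$, and by Lemma~\ref{le:gen} some $d$ elements $\sigma_1,\ldots,\sigma_d$ generate $G$. The homomorphism
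\[
B \to A[p]^d, \qquad Q \mapsto (\sigma_1Q-Q,\ldots,\sigma_dQ-Q)
\]
has kernel $B^G = A(F)$. Therefore $p^{r+2g} \leq p^{2gd}$.
\end{proof}

\begin{exmp}\label{ex:fermat}
Let $\tilde X_n$ be the plane curve $x^{p^n}+y^{p^n}+z^{p^n}=0$, and let $X_n$ be its open subset $xyz \neq 0$. These curves form a pro-$p$ tower over $X_0 \cong \mathbb{P}^1 - \{0,1,\infty\}$. Each $\tilde X_n$ is smooth and proper over $\Z[1/p]$, and $H_1((X_0)_{\bar F},\Fp) \cong \mu_p^2$. So the theorem applies over any $F \supset \mu_p$, with $T$ the set of places above $p$ and $\infty$.
\end{exmp}

\begin{rem}\label{rem:reduction}
We used good reduction only to know that $F(B)/F$ is unramified outside $T$. The descent in \cite{ell} needs the same fact in order to map $A(F)$ to $H^1(G_T(F),A[p])$.

The definition in \cite{ell} asks that the tower extend to finite \'etale maps of smooth schemes $\XX_n$ over $R=\OO_F[1/T]$. A footnote there proposes the condition that $\XX_0 = \tilde\XX - D$, where the curve $\tilde\XX$ and the divisor $D$ are smooth and proper over $R$. Together these conditions imply ours. Indeed, the generic points of $D$ have characteristic $0$, so $\XX_n \to \XX_0$ is tame along $D$. By Abhyankar's lemma \cite[XIII, \S 5]{sga}, the normalization of $\tilde\XX$ in such a cover is, \'etale locally near $D$, a disjoint union of covers $u^e=t$, where $t$ is an equation for $D$. As $t$ is an \'etale coordinate over $R$, so is $u$. The normalization is thus a smooth proper model of $\tilde X_n$, and $J_n$ has good reduction.

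Some such properness condition has to be understood, since without it even the bound $2d\dim A$ is false. Take $F=\Q$, $p=2$ and $T=\{2,\infty\}$, so that $d=2$. Rogers \cite{rog} found a curve $E: y^2=x^3-N^2x$ of rank $6$, and $E[2]$ is rational. The model of $E$ over $\Z[1/2N]$ is smooth, though not proper, over $\Z[1/2]$, and iterating $[2]$ on it gives a tower of finite \'etale maps.
\end{rem}

\section{Towers of Fermat curves}\label{s:fermat}

We keep the tower and the set $T$ of Example~\ref{ex:fermat}.

\begin{thm}\label{th:fermat}
Let $p$ be odd, and let $K$ be a number field for which the Iwasawa $\mu$-invariant of $K(\mu_{p^\infty})/K(\mu_p)$ vanishes. Then
\[
\rank J_n(K) \leq [K:\Q]\dim J_n + C'p^n
\]
for a constant $C' = C'(K,p)$. If $K=\Q$ and $p$ is regular, one may take $C'=0$.
\end{thm}

We use two standard facts about class groups. In a $\Z_p$-extension, $\mu=0$ if and only if the $p$-ranks of the class groups of the layers are bounded \cite[Proposition 13.23]{was}. If $p$ is regular, it does not divide the class number of any $\Q(\mu_{p^m})$ \cite[Corollary 10.5]{was}. The hypothesis $\mu=0$ holds whenever $K/\Q$ is abelian, by Ferrero--Washington \cite[Theorem 7.15]{was}.

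\begin{proof}
For $m \geq 1$ put $F_m = K(\mu_{p^m})$ and $R_m = \OO_{F_m}[1/p]$, and let $d_m$ be the value of $d$ for $F_m$. Kummer theory gives an exact sequence
\[
0 \to R_m^\times/(R_m^\times)^p \to \Hom(G_T(F_m),\mu_p) \to \Pic(R_m)[p] \to 0.
\]
Let $s_m$ be the number of primes of $F_m$ above $p$. Since $F_m$ is totally complex and contains $\mu_p$, the unit theorem yields
\[
d_m - 1 = \tfrac12[F_m:\Q] + e_m, \qquad e_m = s_m - 1 + \dim_{\Fp}\Pic(R_m)[p].
\]
We have $s_m \leq [K:\Q]$, because $p$ is totally ramified in $\Q(\mu_{p^m})$. So the $e_m$ are bounded, and they vanish if $K=\Q$ and $p$ is regular.

Let $f: \tilde X_m \to \tilde X_{m-1}$ be the projection, and let $A_m$ be the identity component of the kernel of $f_*: J_m \to J_{m-1}$. Then $J_n$ is isogenous over $\Q$ to $A_1 \times \cdots \times A_n$. The group $\Theta = \mu_{p^m}^2$ acts on $\tilde X_m$ over $F_m$ by scaling $x$ and $y$, and it preserves $A_m$. Write
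\[
A_m(F_m)\otimes\C = \bigoplus_\chi W_\chi
\]
for the decomposition under the characters of $\Theta$. The operator $\sum_{\theta\in\Theta[p]}\theta = f^*f_*$ kills $A_m$. Hence every $\chi$ that occurs is nontrivial on $\Theta[p]$, which means that it has order $p^m$.

An element of $\Gal(F_m/K)$ that raises $\mu_{p^m}$ to the power $a$ carries $W_{\chi^a}$ to $W_\chi$. Thus $\Gal(F_m/K)$ permutes the nonzero summands freely. Taking invariants, and applying Theorem~\ref{th:main} over $F_m$, we get
\[
\rank A_m(K) = \frac{\rank A_m(F_m)}{[F_m:K]} \leq [K:\Q]\dim A_m + \frac{2e_m\dim A_m}{[F_m:K]}.
\]
Since $2\dim A_m < p^{2m}$ and $[F_m:K] \geq p^m/(2[K:\Q])$, the last term is at most $2[K:\Q]e_mp^m$. Summing over $1 \leq m \leq n$ proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ai} G.~Anderson and Y.~Ihara, Pro-$\ell$ branched coverings of $\mathbb{P}^1$ and higher circular $\ell$-units, {\em Ann. of Math.} 128 (1988), 271--293.

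\bibitem{ell} J.~S. Ellenberg, Upper bounds for the growth of Mordell-Weil ranks in pro-$p$ towers of Jacobians, arXiv:1001.4266 (2010).

\bibitem{sga} A.~Grothendieck, {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{hall} M.~Hall, Jr., {\em The Theory of Groups}, Macmillan, 1959.

\bibitem{rt} C.~Rasmussen and A.~Tamagawa, Cyclic covers and Ihara's question, arXiv:1803.08524 (2018).

\bibitem{rog} N.~F. Rogers, Rank computations for the congruent number elliptic curves, {\em Experiment. Math.} 9 (2000), 591--594.

\bibitem{sil} J.~H. Silverman, {\em The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{was} L.~C. Washington, {\em Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
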